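\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}

\begin{document}
\title{Complete asymptotics for Hankel determinants of zeta values:\\ the Monien--Zagier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply the Riemann--Hilbert method for discrete orthogonal polynomials with accumulating nodes to Hankel determinants of zeta values. For $\det(\zeta(i+j+r))$ we prove the complete asymptotic expansion conjectured by Monien and Zagier, extend it to all real $r>-1$, and evaluate its constant in closed form. Two coefficients and the numerical constant printed with the conjecture need correction. For $\det(\zeta(a(i+j)+b))$ with $a>1$, Haynes and Zudilin predicted the leading order of the logarithm. We obtain all terms through the constant, and a complete expansion when $a$ is an integer.
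\end{abstract}

\section{Introduction}

Hankel determinants connect orthogonal polynomials with random matrices and Diophantine approximation. For a discrete measure, their asymptotics can be approached through the interpolation problem (IP) of Borodin and Boyarchenko \cite{BB}. Baik {\it et al.}\ \cite{BKMM} converted this IP into a Riemann--Hilbert problem (RHP) suited to the Deift--Zhou method, and Bleher and Liechty \cite{BL} treated infinite equally spaced lattices.

In 2014, Wu, Lin, Xu and Zhao \cite{WLXZ} extended the method to the Tricomi--Carlitz polynomials, whose nodes accumulate at the origin. They remove all the poles at once, by trigonometric triangular factors in wedges with vertex at the accumulation point. A Gamma-function factor, of the type used in \cite{LW}, accounts for the sparse nodes at the other end.

Here we apply their idea to a problem from number theory. Let
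\[
H_n^{(r)}=\det\big(\zeta(i+j+r)\big)_{1\le i,j\le n}.
\]
This is the Hankel determinant of a measure on the nodes $1,\frac12,\frac13,\dots$. In 2009, Monien \cite{Mo} reported the following expansions, found in numerical experiments by himself and Zagier:
\begin{align}
H_n^{(0)}&=A^{(0)}\Big(\frac{2n+1}{e\sqrt e}\Big)^{-(n+\frac12)^2}
\Big(1+\frac1{24(2n+1)^2}-\frac{12319}{259200(2n+1)^4}+\frac{504407873}{217728(2n+1)^6}+\cdots\Big),\label{Z0}\\
H_{n-1}^{(1)}&=A^{(1)}\Big(\frac{2n}{e\sqrt e}\Big)^{-n^2+\frac34}
\Big(1-\frac{17}{240(2n)^2}-\frac{199873}{7257600(2n)^4}-\frac{90789413}{1741824000(2n)^6}+\cdots\Big),\label{Z1}
\end{align}
with $A^{(0)}\approx0.351466738331$ and $A^{(1)}=e^{9/8}A^{(0)}/\sqrt6$. He explained the leading order by a Coulomb gas heuristic and left the expansions unproved. All-order expansions for discrete Coulomb gases have since been developed, see \cite{BGG}. This gas, however, has a limiting density of unbounded support, and we know of no general theorem that covers it.

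The rigorous results are much weaker than \eqref{Z0} and \eqref{Z1}. Coons and Sutherland \cite{CS} proved $\log H_n^{(r)}<-cn^2$. For positive integers $a,b$, Haynes and Zudilin \cite{HZ} stated the expectation
\begin{equation}\label{HZ}
\log\det\big(\zeta(a(i+j)+b)\big)_{1\le i,j\le n}=-an^2\log n+O(n^2),
\end{equation}
and proved the upper bound with $a/2$ in place of $a$. They also report unpublished work of Monien which establishes this order of growth for $H_n^{(0)}$ by means of an RHP. Hankel determinants appear in recent irrationality proofs for zeta values \cite{FLSZ}, and the case $a=4$ of \eqref{HZ} occurs in the theory of Schur multiple zeta values \cite{BY}.

Our aim is to settle \eqref{Z0}--\eqref{HZ} and to find the constants. The link with \cite{WLXZ} is close, since the points $1/k$ are the squares of the Tricomi--Carlitz nodes. The new features are that the accumulation point is a hard edge, and that errors must be controlled to all orders and uniformly in the parameters. We use the Airy and Bessel parametrices of \cite{DKMVZ,KMVV}. Expansions in even powers were obtained for continuous weights in \cite{EM,BI}. As in \cite{Kr}, we find constants by integrating differential identities from a solvable case.

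Section 2 contains the results and the IP. The poles are removed in Section 3, and the RHP is normalized in Section 4 and solved asymptotically in Section 5. In Section 6 we determine the expansions up to one constant for each $a$. The two theorems are proved in Sections 7 and 8, and Section 9 compares them with the formulas above.

\section{Statement of results}

Throughout, $G$ is the Barnes $G$-function.

\begin{theorem}\label{thm1}
Let $r>-1$ and $X=2n+r+1$. There are even polynomials $f_k\in\mathbb Q[r]$ such that, for every $K\geq0$, as $n\to\infty$,
\begin{equation}\label{main1}
H_n^{(r)}=A^{(r)}\Big(\frac X{e\sqrt e}\Big)^{-(X^2-3r^2)/4}
\exp\Big(\sum_{k=1}^K\frac{f_k(r)}{X^{2k}}+O(X^{-2K-2})\Big),
\end{equation}
where
\begin{equation}\label{const}
A^{(r)}=\frac{A^{(0)}}{G(1+r)}\Big(\frac{e^{9/8}}{\sqrt6}\Big)^{r^2},\qquad
A^{(0)}=2^{1/6}\,3^{1/8}\,e^{3\zeta'(-1)-1/6}=0.6635978\ldots
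\end{equation}
All the $f_k$ are determined by the recursions in Section 7. The first three are
\begin{equation}\label{fk}
\begin{aligned}
f_1&=\tfrac1{24}-\tfrac9{80}r^4,\qquad
f_2=-\tfrac{49}{16200}-\tfrac{67}{600}r^2+\tfrac3{25}r^4-\tfrac{99}{2800}r^6,\\
f_3&=\tfrac{123253}{3402000}+\tfrac{1583}{18900}r^2-\tfrac{293}{1000}r^4+\tfrac{24}{175}r^6-\tfrac{513}{28000}r^8 .
\end{aligned}
\end{equation}
\end{theorem}

For general progressions we need some notation. Let $a\ge1$, $\nu>-1$, $0<q\le1$, and put
\begin{equation}\label{param}
\beta=\frac1a,\qquad \kappa=\frac{\Gamma(\beta+\frac12)}{\sqrt\pi\,\Gamma(\beta+1)},\qquad
N=n+q+\frac{\nu-1}2,\qquad M=\kappa N .
\end{equation}
The Hurwitz parameter $q$ is auxiliary, and $q=1$ in both theorems. Set
\[
\mathcal F_n=-\Big(N^2-\frac{\nu^2}4\Big)\log(4M^a)+\frac{3a}2N^2-(a-1)N\log2\pi-n\log a+\Big(\frac{\nu^2}2-\frac16\Big)\log N
\]
and, for $a>1$,
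\begin{equation}\label{Jdef}
\mathcal J(a)=-\frac\pi6\cot\frac\pi a+\frac1{2i}\int_{\frac12-i\infty}^{\frac12+i\infty}
\zeta(u)\zeta(-u)\Big(\cot\frac{\pi u}a-\cot\frac{\pi u}2\Big)\frac{du}u .
\end{equation}
The integrand decays exponentially, and $\mathcal J(2)=0$.

\begin{theorem}\label{thm2}
Let $a>1$ and $b>1-2a$ be real, and take $\nu=(a+b-1)/a$ and $q=1$. Then
\[
\log\det\big(\zeta(a(i+j)+b)\big)_{1\le i,j\le n}=\mathcal F_n+C(a,\nu)+\mathcal E_n,
\]
where $\mathcal E_n=O(N^{1-a}+N^{-1})$ and
\begin{equation}\label{Canu}
C(a,\nu)=2\zeta'(-1)-\log G(1+\nu)+\frac{1-4\nu^2}8\log(a+2)+\frac{\log a}{24}+\frac{a-2}4\log2\pi+\mathcal J(a).
\end{equation}
If $a$ is an integer, then $\mathcal E_n\sim\sum_{k\ge1}e_kN^{-2k}$ with $e_k\in\mathbb Q[\nu^2,\kappa^{-a}]$.
\end{theorem}

Both proofs start from the measure
\[
\mu=\sum_{k\ge0}x_k^{\nu+1+\beta}\delta_{x_k},\qquad x_k=(k+q)^{-a},
\]
whose $j$th moment is $\zeta(a(j+\nu+1)+1,q)$. Let $\pi_n$ be its monic orthogonal polynomials, $h_n=\int\pi_n^2\,d\mu$, and $D_n=h_0\cdots h_{n-1}$ its Hankel determinant. For $q=1$, $D_n$ is the determinant in Theorem \ref{thm2} if $a>1$, and it is $H_n^{(\nu)}$ if $a=1$. Write $m(x)=\int d\mu(y)/(x-y)$ and
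\[
Y(x)=\mat{\pi_n(x)}{\int\frac{\pi_n(y)}{x-y}\,d\mu(y)}{h_{n-1}^{-1}\pi_{n-1}(x)}{h_{n-1}^{-1}\int\frac{\pi_{n-1}(y)}{x-y}\,d\mu(y)} .
\]
This matrix solves the following IP.
\begin{description}
\item[$(Y_1)$] $Y\mat1{-m}01$ is a polynomial matrix of determinant $1$.
\item[$(Y_2)$] $Y(x)=\Big(I+\dfrac1x\mat{*}{h_n}{1/h_{n-1}}{*}+O(x^{-2})\Big)x^{n\sigma_3}$ as $x\to\infty$.
\end{description}
Here $\sigma_3=\operatorname{diag}(1,-1)$, and below $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $\mu$ is finite and has no atom at $0$,
\begin{equation}\label{m0}
xm(x)\to0\ \text{ as }x\to0^-,\qquad m(x)=O(|x|^{-1-\beta})\ \text{ on the circles }|x|=(j+q+\tfrac12)^{-a},\ j\in\mathbb N .
\end{equation}

\section{Riemann--Hilbert problem}

From now on $x=M^{-a}z$, powers are principal, and double signs refer to $z\in\mathbb C_\pm$. Estimates as $n\to\infty$ are locally uniform in $(a,\nu,q)$, and $c_0$ denotes various positive constants. Fix a small $\delta>0$. Let $\Omega=\{|\arg z|<\delta\}$ and $\Omega_\pm=\Omega\cap\mathbb C_\pm$. The rays $\Sigma_\pm=e^{\pm i\delta}(0,\infty)$ are oriented outwards. Put
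\[
\theta=\pi(x^{-\beta}-q),\qquad E=e^{\mp2i\theta},\qquad\text{so that}\quad |E|=\exp\big(-2\pi|x|^{-\beta}\sin(\beta|\arg x|)\big).
\]
The zeros of $\sin\theta$ in $\Omega$ are exactly the nodes. We first rescale:
\[
Z(z)=(-1)^nVc^{\sigma_3}\,Y(x)\,\big(2\pi\beta(-x)^\nu\big)^{\sigma_3/2},
\]
where $((-x)^\nu)^{1/2}$ means $(-x)^{\nu/2}$, and
\[
V=\frac1{\sqrt2}\mat11{-1}1,\qquad c=\frac{(4M^ae^{-a})^N}{\sqrt{2\pi\beta}}\Big(\frac{\sqrt{2\pi}}{\Gamma(q)}\Big)^a .
\]
Following \cite{BL,WLXZ}, we then set $R=Ze^{\pm\pi i\nu\sigma_3/2}\,\mathcal U$. Here $\mathcal U=I$ outside $\Omega$, and in $\Omega_\pm$
\begin{equation}\label{U}
\mathcal U=\mat1{\frac{\pm iE}{1-E}}01\mat10{\mp i}1\quad(|z|<1),\qquad
\mathcal U=\mat{\frac1{1-E}}0{\mp i}{1-E}\quad(|z|>1).
\end{equation}
The second expression is the first multiplied on the right by $\left(\begin{smallmatrix}1&\mp iE\\0&1\end{smallmatrix}\right)$. The interval $(0,1)$ will be the band and $(1,\infty)$ the saturated region.

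\begin{prop}\label{poles}
There is a matrix $\widehat Z$, analytic in $\Omega$, such that in $\Omega_\pm$
\[
R=\begin{cases}\widehat Z\mat{1/2}{\mp i/2}{\mp i}1,&|z|<1,\\[3mm]
-\widehat Z\mat{\frac12\sin\theta}{-\cos\theta}{\cos\theta}{2\sin\theta}\mat10{\mp i/2}1(\pm ie^{\pm i\theta})^{\sigma_3},&|z|>1.\end{cases}
\]
In particular, $R$ has no poles.
\end{prop}
\begin{proof}
The residue of $\pi\beta x^\nu\cot\theta$ at $x_k$ is $-x_k^{\nu+1+\beta}$. Hence $m+\pi\beta x^\nu\cot\theta$ is analytic in $\Omega$. By $(Y_1)$, so is
\[
\widehat Z=Ze^{\pm\pi i\nu\sigma_3/2}\mat1{\frac12\cot\theta}01 .
\]
The two formulas follow from $\frac12\cot\theta=\pm\frac i2\pm\frac{iE}{1-E}$ and $\pm ie^{\pm i\theta}(1-E)=-2\sin\theta$.
\end{proof}

\section{The transformation $R\to T$ and the outer parametrix}

Write $\vartheta=z\,d/dz$. Let $\gamma(z)=(z/(z-1))^{1/4}$ on $\mathbb C\setminus[0,1]$, and define
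\[
\psi(z)=2\int_0^1\arcsinh\sqrt{-zu^a}\,du,\qquad
\phi=\psi\pm\pi i(1-\kappa z^{-\beta}),\qquad \chi=N\psi\pm\frac{\pi i\nu}2 .
\]
The function $\psi$ is analytic off $[0,\infty)$ and serves as the $g$-function. It is an average of Green's functions of intervals, as in \cite{KVA}. The shift in $N$ has been chosen so that
\begin{equation}\label{quant}
e^{\chi}=(-1)^n(\pm ie^{\pm i\theta})e^{N\phi},\qquad\text{and hence}\quad Ee^{2\chi}=-e^{2N\phi}.
\end{equation}

\begin{prop}\label{phase}
(a) We have $\psi+a\vartheta\psi=2\arcsinh\sqrt{-z}$, and $\psi_++\psi_-=0$ on $(0,1)$. Moreover $\Re\psi>0$ off $[0,1]$, and $\psi=\log(-4z)-a+o(1)$ as $z\to\infty$.

(b) The function $\phi$ is analytic across $(1,\infty)$, where it equals $\Re\psi$. Near $0$ and $1$,
\begin{equation}\label{local}
\psi=\frac{4\sqrt{-z}}{a+2}(1+\cdots),\qquad \phi=\frac{4\beta}3(z-1)^{3/2}\Big(1-\frac{4\beta+7}{10}(z-1)+\cdots\Big),
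\end{equation}
where the brackets are convergent power series over $\mathbb Q(a)$.

(c) If $\delta$ is small, then $\Re\phi<0$ for $0<|z|\le1$, $0<|\arg z|\le\delta$. Also $\Re\phi\le-c_0|z|^{-\beta}$ on $\Sigma_\pm\cap\{|z|\le1\}$.
\end{prop}
\begin{proof}
Integration by parts gives the differential equation. The rest of (a), and the expansion of $\psi$, follow from the corresponding properties of $\arcsinh\sqrt{-z}$. Next,
\[
\vartheta\psi=\beta z^{-\beta}\int_0^zv^{\beta-1}\gamma^2(v)\,dv,\qquad \int_0^1v^{\beta-1}\gamma_\pm^2(v)\,dv=\mp\pi i\kappa .
\]
Therefore
\begin{equation}\label{dphi}
\vartheta\phi=\beta z^{-\beta}\int_1^zv^{\beta-1}\gamma^2(v)\,dv .
\end{equation}
As $\phi+a\vartheta\phi=2\arcsinh\sqrt{-z}\pm\pi i$, we have $\phi(1)=0$, and (b) follows.

For (c), near $0$ use $\Re\phi=\Re\psi-\pi\kappa|z|^{-\beta}\sin(\beta|\arg z|)$ and $\Re\psi=O(|z|^{1/2}|\arg z|)$. Near $1$, the map $\phi^{2/3}$ is conformal and real on the real axis, so $\pi/3<|\arg\phi^{2/3}|<\pi$ at the points in question. On compact parts of $(0,1)$ we have $\Re\phi=0$, and by \eqref{dphi} its derivative with respect to $|\arg z|$ is negative.
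\end{proof}

For general $a$ there is no Gamma function to play the role of the $D$-function of \cite{WLXZ}. We replace it by $e^L$, where
\begin{equation}\label{Ldef}
L(x)=\frac1{2\pi i}\Big(\int_{\Sigma_+}-\int_{\Sigma_-}\Big)\frac{x\log(1-E(y))}{y(y-x)}\,dy,\qquad E(y)=e^{\mp2\pi i(y^{-\beta}-q)} .
\end{equation}
As a function of $x$, it does not depend on $n$. The subscripts ``in'' and ``out'' denote boundary values on $\Sigma_\pm$ from inside and outside $\Omega$.

\begin{prop}\label{Lprop}
We have $e^{L_{\rm out}}=(1-E)e^{L_{\rm in}}$ and $L(x)=O(\log(2+|x|))$. Moreover,
\begin{align}
L(x)&\sim-\sum_{j\ge1}\frac{\zeta(-aj,q)}jx^j &&(x\to0,\text{ uniformly in }\arg x),\label{L0}\\
\int_0^\infty L(-t)\,t^{-w-1}dt&=\frac{\pi\zeta(-aw,q)}{w\sin\pi w}&&(0<\Re w<1),\label{LM}\\
L(x)&=(\tfrac12-q)\log(-x)+a\log\frac{\sqrt{2\pi}}{\Gamma(q)}+O(|x|^{-\beta/2})&&(x\to\infty,\ x\notin\Omega).\label{Linf}
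\end{align}
\end{prop}
\begin{proof}
The jump is Plemelj's formula. For $\Re w>0$, expand the logarithm and integrate term by term:
\[
\frac1{2\pi i}\Big(\int_{\Sigma_+}-\int_{\Sigma_-}\Big)\frac{\log(1-E)}{y^{w+1}}\,dy
=-\frac{a\Gamma(aw)}{\pi}\sum_{k\ge1}\frac{\sin(2\pi kq-\pi aw/2)}{k(2\pi k)^{aw}}=-\frac{\zeta(-aw,q)}w .
\]
The last step is Hurwitz's formula \cite[(25.11.9)]{NIST}. In \eqref{Ldef} we may rotate the rays away from $x$, so that $|y-x|\ge c_0(|x|+|y|)$. Since $\log(1-E)$ vanishes to infinite order at $0$, expanding the kernel in $x$ gives \eqref{L0}. Fubini's theorem gives \eqref{LM}.

By Mellin inversion, for $x\notin\Omega$,
\begin{equation}\label{MB}
L(x)=\frac1{2\pi i}\int_{\Re w=1/2}\frac{\pi\zeta(-aw,q)}{w\sin\pi w}(-x)^w\,dw .
\end{equation}
Move the line to $\Re w=-\beta/2$, and use $\zeta(0,q)=\frac12-q$ and $\zeta'(0,q)=\log(\Gamma(q)/\sqrt{2\pi})$. This gives \eqref{Linf}. Inside $\Omega$, \eqref{Ldef} shows that $L=O(\log^2(2+|x|))$, while $L_{\rm in}=O(\log(2+|x|))$ on the boundary. The Phragm\'en--Lindel\"of theorem applied to $L/\log(2+x)$ gives the stated bound.
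\end{proof}

Let $L^*=L(x)$ for $|z|>2$ and $L^*=0$ for $|z|<2$, and define
\[
T=R\,e^{-(\chi+L^*)\sigma_3}.
\]
On a circle, ``ext'' and ``int'' denote the exterior and interior boundary values. For large $n$, $T$ solves the following RHP.
\begin{description}
\item[$(T_1)$] $T$ is analytic off $[0,\infty)\cup\Sigma_+\cup\Sigma_-\cup\{z\in\Omega:|z|=1\}\cup\{|z|=2\}$, and locally bounded in $\mathbb C\setminus\{0\}$.
\item[$(T_2)$] $T_+=T_-(-i\sigma_1)$ on $(0,1)$, and $T_+=T_-\mat10{-ie^{-2N\phi-2L^*}}1$ on $(1,\infty)$.

On the arcs of $|z|=1$, $T_{\rm ext}=T_{\rm int}\mat1{\pm ie^{2N\phi}}01$. On $|z|=2$, $T_{\rm ext}=T_{\rm int}e^{-L\sigma_3}$.

On $\Sigma_\pm$, for $|z|<1$, $1<|z|<2$ and $|z|>2$ respectively, $T_{\rm out}^{-1}T_{\rm in}$ equals
\[
\mat{\frac1{1-E}}{\frac{\mp ie^{2N\phi}}{1-E}}{\mp ie^{-2\chi}}1,\qquad
\mat{\frac1{1-E}}0{\mp ie^{-2\chi}}{1-E},\qquad
\mat10{\mp ie^{-2\chi-L_{\rm in}-L_{\rm out}}}1 .
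\]
\item[$(T_3)$] $V^{-1}T=I+\dfrac{M^a}z\mat*{c^2h_n}{1/(c^2h_{n-1})}*+O(z^{-2})$ as $z\to\infty$.
\end{description}
The first two properties follow from Proposition \ref{poles}, \eqref{U} and \eqref{quant}. For the third, consider $F=e^{N\psi+L}(2\pi\beta)^{-1/2}(-x)^{-\nu/2}$ outside $\Omega$. By \eqref{quant} and Proposition \ref{Lprop}, $F$ continues from both sides into $\Omega\cap\{|z|>1\}$ as
\[
2(-1)^{n+1}\sin\theta\; e^{N\phi+L}(2\pi\beta)^{-1/2}x^{-\nu/2}.
\]
It is therefore single-valued and of polynomial growth near $\infty$. By \eqref{Linf}, $F=c(-x)^n(1+O(1/x))$. Outside $\Omega$ we have $T=(-1)^nVc^{\sigma_3}YF^{-\sigma_3}$ for $|z|>2$. Inside $\Omega$ there is a further unipotent factor with entry $\mp ie^{-2\chi-2L}/(1-E)=O(z^{-2})$. So $(T_3)$ follows from $(Y_2)$.

The outer parametrix is $P=\gamma^{\sigma_3}V$. It has the jump $-i\sigma_1$ on $(0,1)$, tends to $V$ at infinity, and satisfies
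\begin{equation}\label{Theta}
P^{-1}\vartheta P=\sigma_1\vartheta\log\gamma,\qquad P\sigma_3P^{-1}=-\Theta,\qquad\Theta:=\mat0{\gamma^2}{\gamma^{-2}}0 .
\end{equation}

\section{Local parametrices and the final transformation $T\to S$}

Let $\DD_0$ and $\DD_1\subset\Omega$ be disks of small fixed radius $\varepsilon$ about $0$ and $1$.

\subsection{Parametrix at the endpoint of the saturated region}

Let $\eta=(\frac32N\phi)^{2/3}$. Then $\gamma\eta^{1/4}$ is analytic and nonzero in $\DD_1$. For $|z|>1$ put
\[
P_1=\sqrt{\frac\pi2}\,(\gamma\eta^{1/4})^{\sigma_3}\mat{\Bi(\eta)\mp i\Ai(\eta)}{2\Ai(\eta)}{-\Bi'(\eta)\pm i\Ai'(\eta)}{-2\Ai'(\eta)}e^{-N\phi\sigma_3}.
\]
For $|z|<1$, multiply this on the right by $\left(\begin{smallmatrix}1&\mp ie^{2N\phi}\\0&1\end{smallmatrix}\right)$, which replaces $2\Ai$ by $\Ai\mp i\Bi$. Direct multiplication shows that $P_1$ has the jumps of $T$ in $\DD_1$. It is bounded, and $\det P_1=1$.

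\subsection{Parametrix at the accumulation point}

Let $\xi=N\psi$. Then $\gamma/\sqrt\xi$ is analytic and nonzero in $\DD_0$. Put
\begin{equation}\label{Bes}
B=(\gamma/\sqrt\xi)^{\sigma_3}\Phi(\xi),\qquad
\Phi=\mat{\xi I_\nu'}{-\xi K_\nu'}{-I_\nu}{K_\nu}\pi^{\sigma_3/2},\qquad
\xi\Phi'=-\mat0{\xi^2+\nu^2}10\Phi .
\end{equation}
We have $\det B=1$. Define $P_0=Be^{\pm\pi i\nu\sigma_3/2}\,\mathcal U_0\,e^{-\chi\sigma_3}$, where $\mathcal U_0$ is $\mathcal U$ with $E$ replaced by $0$.

On $(0,\varepsilon)$ we have $\xi_\pm=\mp i|\xi|$. By \cite[\S10.27]{NIST}, the second row of $\Phi e^{\pm\pi i\nu\sigma_3/2}$ is then
\[
-\sqrt\pi\,\big(J_\nu(|\xi|),\ \tfrac12Y_\nu(|\xi|)\big)\mat1{\mp i/2}01,
\]
and the first row is obtained from it by applying $-\xi\,d/d\xi$. Hence $P_0$ has the jump $-i\sigma_1$ there.

Both parametrices match $P$ to all orders. We use \cite[(9.2.11), (10.34.2)]{NIST} to write each linear combination as a single Airy or $K$-function, and then apply \cite[\S\S9.7, 10.40]{NIST}. Uniformly on $\partial\DD_j$,
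\begin{equation}\label{match}
P_jP^{-1}\sim I+\sum_{k\ge1}\frac1{(N\varphi_j)^k}\mat{\alpha_{jk}}00{\alpha'_{jk}}\Theta^k,\qquad\varphi_0=\psi,\quad\varphi_1=-\phi .
\end{equation}
The $\alpha_{jk},\alpha'_{jk}\in\mathbb Q[\nu^2]$ are the usual Bessel and Airy coefficients. In particular
\[
(\alpha_{01},\alpha'_{01})=\Big(\frac{4\nu^2+3}8,\frac{4\nu^2-1}8\Big),\qquad(\alpha_{11},\alpha'_{11})=\Big(\frac5{72},-\frac7{72}\Big).
\]
Each term of \eqref{match} is meromorphic in $\DD_j$. By \eqref{local}, the principal parts of the two coefficients of $N^{-1}$ add up to
\begin{equation}\label{Delta}
\Delta(z)=\mat0{-\dfrac{5a}{96(z-1)^2}-\dfrac{1+3a}{48(z-1)}}{\dfrac{7a}{96(z-1)}-\dfrac{(4\nu^2-1)(a+2)}{32z}}0 .
\end{equation}

\subsection{The transformation $T\to S$}

Let $S=TP_j^{-1}$ in $\DD_j$ and $S=TP^{-1}$ elsewhere. Then $S$ is analytic in $\DD_1$, has no jump across the band, and is $I+O(1/z)$ at infinity. The origin needs a separate argument, because it was not an isolated singularity of $Y$.

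\begin{prop}
For each large $n$, $S$ is bounded near $0$.
\end{prop}
\begin{proof}
In $\DD_0$ we have $S=ZB^{-1}$ outside $\Omega$, and
\[
S=Z\mat1{\pm ie^{\pm\pi i\nu}E/(1-E)}01B^{-1}\quad\text{in }\Omega_\pm .
\]
The first columns of $Z$ and $B$ are $(-z)^{\nu/2}$ times functions analytic at $0$. So the additive jump of $S$ on $\Sigma_\pm$ is $z^\nu E/(1-E)$ times an analytic matrix. This jump is analytic near the rays and vanishes to infinite order at $0$. Its Cauchy integral is therefore bounded near $0$.

Subtracting that integral from $S$ leaves a function with an isolated singularity at $0$. On the circles in \eqref{m0}, $\cot\theta$ is bounded in $\Omega$, so $S=O(|z|^{-C})$ there for some $C$. Thus the singularity is at most a pole. On the negative axis, the second columns of $Z$ and $B$ are $o(|z|^{-1-\nu/2})$, by \eqref{m0} and $\nu>-1$. Hence $S=o(1/z)$ there, and the singularity is removable.
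\end{proof}

On the three circles $S_{\rm ext}=S_{\rm int}J$. Here $J$ is given by \eqref{match} on $\partial\DD_j$, and
\begin{equation}\label{Jinf}
J=\exp\big(L(M^{-a}z)\,\Theta\big)=I-\zeta(-a,q)M^{-a}z\,\Theta+O(N^{-2a})\qquad\text{on }|z|=2 .
\end{equation}
By Propositions \ref{phase} and \ref{Lprop}, every other jump matrix of $S$ is $I+O(e^{-c_0N}\min(|z|^2,|z|^{-2}))$. This includes the rays inside $\DD_0$, where the jump is $\left(\begin{smallmatrix}1&\mp ie^{2N\phi}/(1-E)\\0&1\end{smallmatrix}\right)$ conjugated by $P_0=O((N/|z|)^C)$.

The contour does not depend on $n$, and the jumps are $I+O(1/N)$ in $L^1\cap L^\infty$. The small-norm theory \cite[\S7]{DKMVZ} therefore represents $S-I$ as a Cauchy integral whose density is given by a convergent Neumann series. Expansions of the jumps may be inserted in this series term by term. We need three consequences.

First, let $z=-s<0$. Differentiating the Cauchy integral gives
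\begin{equation}\label{Sder}
S^{-1}\vartheta S=O\big(N^{-1}\min(s,s^{-1})\big).
\end{equation}
Near $s=\varepsilon$ and $s=2$ we deform the circles slightly to obtain this bound. Near $s=0$ we use the factor $|z|^2$ in the bound on the rays. If $a>1$, then in the same way
\begin{equation}\label{Sder2}
S^{-1}\vartheta S=N^{-1}\vartheta S_1+O\big(N^{-a'}\min(s,s^{-1})\big),\qquad a'=\min(a,2).
\end{equation}
Here $S_1$ is independent of $n$, is analytic in the disks, and equals $\Delta$ outside them.

Second, write $S=I+z^{-1}\left(\begin{smallmatrix}s_0&s_+\\s_-&-s_0\end{smallmatrix}\right)+O(z^{-2})$ at infinity. By $(T_3)$,
\begin{equation}\label{hS}
4c^2M^ah_n=1+4s_0+2(s_+-s_-),\qquad \frac{4M^a}{c^2h_{n-1}}=1+4s_0-2(s_+-s_-).
\end{equation}
The coefficients of $1/z$ in $z\gamma^{2}$ and $z\gamma^{-2}$ are $\frac38$ and $-\frac18$. So \eqref{Delta} and \eqref{Jinf} give
\begin{equation}\label{hn}
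\log h_n=-\log(4c^2M^a)+\Big(\frac{(a+2)\nu^2}4-\frac{2a+1}6\Big)\frac1N-\frac{\zeta(-a,q)}{M^a}+O(N^{-2}).
\end{equation}

The third consequence concerns integer $a$.
\begin{prop}\label{parity}
If $a$ is an integer, then $s_0$ and $s_\pm$ have complete expansions in powers of $1/N$. The coefficients are polynomials over $\mathbb Q$ in $\nu^2$ and the numbers $\kappa^{-aj}\zeta(-aj,q)$, $j\ge1$. If $q=1$, the series for $s_0$ is even and those for $s_\pm$ are odd.
\end{prop}
\begin{proof}
By \eqref{match} and \eqref{L0}, $J\sim I+\sum J_kN^{-k}$. On the three circles, $J_k$ is meromorphic at $0$, $1$ and $\infty$ respectively, with Laurent coefficients in the stated ring. The coefficients of $S\sim I+\sum S_kN^{-k}$ are determined by
\[
S_{k,\rm ext}-S_{k,\rm int}=J_k+\sum_{j=1}^{k-1}S_{k-j,\rm int}J_j,\qquad S_k(\infty)=0 .
\]
Each step is solved by taking principal parts at $0$ and $1$ and the polynomial part at $\infty$. These operations preserve the ring.

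If $q=1$, then $\zeta(-aj)=0$ whenever $aj$ is even, so the series for $L(M^{-a}z)$ is odd in $N$. Since $\sigma_3\Theta\sigma_3=-\Theta$, we get $\sigma_3J_k\sigma_3=(-1)^kJ_k$ on all three circles. By induction the same holds for $S_k$.
\end{proof}

\section{Expansion of the determinant}

In this section $q=1$.

\begin{prop}\label{upto}
There are constants $C(a,\nu)$ such that
\[
\log D_n=\mathcal F_n+C(a,\nu)+\mathcal E_n\quad(a>1),\qquad
\log D_n=\mathcal F_n+\tfrac16\log N+C(1,\nu)+\mathcal E_n\quad(a=1).
\]
For $a>1$, $\mathcal E_n=O(N^{1-a}+N^{-1})$. For every integer $a\ge1$, $\mathcal E_n\sim\sum_{k\ge1}e_kN^{-2k}$ with $e_k\in\mathbb Q[\nu^2,\kappa^{-a}]$.
\end{prop}
\begin{proof}
Taylor's formula turns \eqref{hn} into
\[
\log h_n=\mathcal F_{n+1}-\mathcal F_n-\zeta(-a)M^{-a}+O(N^{-2}).
\]
For $a=1$ we have $\kappa=\frac12$, so $-\zeta(-1)/M=1/(6N)$. Summation over $n$ gives the two formulas and the error bound. For integer $a$, Proposition \ref{parity} and Euler--Maclaurin summation give a complete expansion of $\mathcal E_n$ in $1/N$ over the stated ring.

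By \eqref{hS} and Proposition \ref{parity}, $\log D_{n+1}-\log D_{n-1}=\log(h_nh_{n-1})$ equals $-4\log c$ plus an odd series in $1/N$. By Taylor's formula the same is true of $\mathcal F_{n+1}-\mathcal F_{n-1}$, and $\log\frac{N+1}{N-1}$ is odd. Hence $\mathcal E_{n+1}-\mathcal E_{n-1}$ is odd. A first odd term in $\mathcal E_n$ would produce a nonzero even term in this difference, so there is none.
\end{proof}

To study the constants we use Heine's formula
\begin{equation}\label{Heine}
D_n=\sum_{1\le k_1<\dots<k_n}\ \prod_i\frac{y_i^{\nu+1}}{k_i}\prod_{i<j}(y_i-y_j)^2,\qquad y_i=k_i^{-a}.
\end{equation}
Let $\EE$ denote expectation for the probability measure proportional to the summand. On the negative axis write $x=-t$ and $z=-s$, so that $s=M^at$. Put $\mathcal A=Z^{-1}\vartheta Z$ and $Q=\frac12\tr\mathcal A^2$.

\begin{prop}
We have
\begin{align}
\partial_\nu\log D_n&=\lim_{\tau\to\infty}\Big(n\log\tau-\int_0^\tau\Big(\mathcal A_{11}-\frac\nu2\Big)\frac{dt}t\Big),\label{dnu}\\
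a\,\partial_a\log D_n&=-n+\lim_{\tau\to\infty}\Big(n(n+\nu)\log\tau-\int_0^\tau\Big(Q-\frac{\nu^2}4\Big)\frac{dt}t\Big).\label{da}
\end{align}
\end{prop}
\begin{proof}
For $x'<0$ we have the ratio formula (cf.\ \cite{BDS})
\[
\big(Y(x')^{-1}Y(x)\big)_{11}=\EE\prod_i\frac{x-y_i}{x'-y_i}.
\]
Indeed, both sides are polynomials in $x$ of degree at most $n$ that equal $1$ at $x'$. Both are orthogonal to all degrees below $n$ for the positive measure $d\mu(y)/(y-x')$.

We differentiate in $x$, and in both $x$ and $x'$, at $x=x'$. Since $\tr\mathcal A=0$, the matrix $\mathcal A^2$ is scalar, and we obtain
\[
\mathcal A_{11}=\EE\Big(\frac\nu2+\sum_i\frac t{t+y_i}\Big),\qquad Q=\EE\Big(\frac\nu2+\sum_i\frac t{t+y_i}\Big)^2 .
\]
On the other hand, \eqref{Heine} gives
\[
\partial_\nu\log D_n=\EE\sum_i\log y_i,\qquad
a\,\partial_a\log D_n=-n+\EE\Big(\nu\sum_i\log y_i+\sum_{i,j}\frac{y_i\log y_i-y_j\log y_j}{y_i-y_j}\Big),
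\]
where the terms with $i=j$ mean $1+\log y_i$. It remains to use
\[
\int_0^\tau\frac{dt}{t+y}=\log\frac\tau y+o(1),\qquad
\int_0^\tau\frac{t\,dt}{(t+y)(t+y')}=\log\tau-\frac{y\log y-y'\log y'}{y-y'}+o(1),
\]
which hold uniformly for $y,y'\in(0,1]$.
\end{proof}

\begin{prop}\label{nudep}
For each $a\ge1$, the quantity $C(a,\nu)+\log G(1+\nu)+\frac{\nu^2}2\log(a+2)$ is independent of $\nu$.
\end{prop}
\begin{proof}
For $s>\varepsilon$ we have $Z=SPe^{(N\psi+L^*)\sigma_3}$. So \eqref{Theta} and \eqref{Sder} give $\mathcal A_{11}=\vartheta(N\psi+L^*)+O(1/(Ns))$. For $s<\varepsilon$ we have $Z=SB$, and \eqref{Bes} gives
\[
\mathcal A_{11}=\omega(\xi)\,\vartheta\log\xi+\xi(I_\nu K_\nu)'\,\vartheta\log(\gamma/\sqrt\xi)+\big(B^{-1}S^{-1}(\vartheta S)B\big)_{11},
\]
where $\omega=(\xi^2+\nu^2)I_\nu K_\nu-\xi^2I_\nu'K_\nu'$. Here $\xi\asymp N\sqrt s$ and $\vartheta\log(\gamma/\sqrt\xi)=O(s)$. The last two terms are $O(\sqrt s/N)$ for $\xi\ge1$, and $O(s\,\xi^{\nu-|\nu|}\log(2/\xi))$ for $\xi\le1$. They contribute $O(1/N)$ to \eqref{dnu}.

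We have $\omega'=2\xi I_\nu K_\nu$, $\omega(0)=\nu$, and $\omega=\xi+O(1/\xi)$ at infinity. Hence
\[
\int_0^\xi(\omega(u)-\nu)\frac{du}u=\xi-\nu\log\xi+\ell(\nu)+O(1/\xi),
\]
with $\ell$ analytic for $\Re\nu>-1$. For $\nu>0$ and $-2<\Re w<-1$, integration by parts and the Mellin transform of $I_\nu K_\nu$ (see \cite[6.576.5]{GR} with equal arguments) give
\[
\int_0^\infty(\omega(u)-\nu)u^{w-1}du=-\frac{\Gamma(1+\nu+\frac w2)\Gamma(1+\frac w2)\Gamma(-\frac12-\frac w2)}{2\sqrt\pi\,w\,\Gamma(\nu-\frac w2)} .
\]
The continuation of the left side to $w=0$ is $\nu/w+\ell(\nu)+O(w)$. Therefore, for $\nu>0$ and by analyticity for $\nu>-1$,
\[
\ell(\nu)=\nu\frac{\Gamma'}{\Gamma}(1+\nu)-\nu-\frac12+\nu\log2=\frac{G'}G(1+\nu)-\frac12\log2\pi+\nu\log2 .
\]

Now add the two ranges, using \eqref{local} and $L(-2M^{-a})=O(1/N)$. The integral in \eqref{dnu} equals
\[
\ell(\nu)-\nu\log\frac{4N}{a+2}-\frac\nu2\log(M^a\tau)+N\psi(-M^a\tau)+L(-\tau)+O(1/N).
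\]
Letting $\tau\to\infty$, and recalling that $\partial_\nu N=\frac12$, we find
\begin{align*}
\partial_\nu\log D_n&=-\Big(N-\frac\nu2\Big)\log(4M^a)+aN-\frac a2\log2\pi+\nu\log\frac{2N}{a+2}-\ell(\nu)+O(1/N)\\
&=\partial_\nu\mathcal F_n-\nu\log(a+2)-\frac{G'}G(1+\nu)+O(1/N).
\end{align*}
Integrate in $\nu$ and let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $a=q=1$ and $\nu=r$. Then $X=2N=4M$, and
\[
\mathcal F_n+\tfrac16\log N=-\tfrac14X^2(\log X-\tfrac32)+\tfrac34r^2\log X-\tfrac12r^2\log2 .
\]
Propositions \ref{upto} and \ref{nudep} give \eqref{main1} with $f_k\in\mathbb Q[r^2]$, and the first formula in \eqref{const}. It remains to compute $A^{(0)}$ and the $f_k$.

\medskip\noindent\textbf{The constant.}
The Tricomi--Carlitz polynomials with parameter $1$ are defined by $p_0=1$, $p_1=x$ and $p_{j+1}=xp_j-p_{j-1}/(j+1)$. Carlitz \cite{Ca} proved that they are orthogonal for the masses $\frac12k^{k-1}e^{-k}/k!$ at $\pm k^{-1/2}$, $k\ge1$, with squared norms $1/(j+1)!$; see also \cite[\S1]{WLXZ}. Thus the $p_{2j}(\sqrt y)$ are the monic orthogonal polynomials of
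\[
\mu^*=\frac1{\sqrt{2\pi}}\sum_{k\ge1}k^{-3/2}e^{-\rho(k)}\delta_{1/k},\qquad \rho(k)=\log\frac{k!\,e^k}{k^k\sqrt{2\pi k}},
\]
with squared norms $h_j^*=1/(2j+1)!$. The Stirling remainder $\rho(k)=\frac1{12k}+O(k^{-3})$ is positive and decreasing. Let $\EE^*$ denote expectation in Heine's formula for $\mu^*$. Then
\begin{equation}\label{TC}
H_n^{(-1/2)}=(2\pi)^{n/2}\prod_{j<n}\frac1{(2j+1)!}\cdot\EE^*\exp\sum_{i=1}^n\rho(k_i).
\end{equation}

The mean of $\sum1/k_i$ is the sum of the zeros of $p_{2n}(\sqrt y)$, which is $\sum_{k=2}^{2n}1/k$. By the Christoffel--Darboux formula its variance is $h_n^*/h_{n-1}^*$, which tends to $0$. A fixed $k$ occurs among the $k_i$ with probability
\[
\mu^*(\{1/k\})\sum_{j<n}p_{2j}(k^{-1/2})^2/h_j^* .
\]
This tends to $1$ by Parseval's identity, because polynomials are dense in $L^2(\mu^*)$. Since $\rho(k)-\frac1{12k}$ is summable, it follows that
\[
\sum_{i=1}^n\rho(k_i)-\sum_{k\le2n}\rho(k)\longrightarrow-\frac1{12}\quad\text{in probability}.
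\]
The left side is never positive, so bounded convergence applies to its exponential. The expectation in \eqref{TC} is therefore $\exp(\sum_{k\le2n}\rho(k)-\frac1{12}+o(1))$.

Stirling's formulas for $\Gamma$ and $G$ \cite[\S5.17]{NIST} give
\begin{align*}
\sum_{k\le2n}\rho(k)&=\tfrac1{12}\log2n+\tfrac14\log2\pi+2\zeta'(-1)-\tfrac1{12}+o(1),\\
\sum_{j<n}\log(2j+1)!&=\Big(n^2+\frac n2-\frac1{24}\Big)\log2n-\frac{3n^2+n}2+\frac n2\log2\pi+\tfrac12\zeta'(-1)+\tfrac14\log2+o(1).
\end{align*}
Hence
\[
\log H_n^{(-1/2)}+\Big(n^2+\frac n2-\frac18\Big)\log2n-\frac{3n^2+n}2\longrightarrow\tfrac32\zeta'(-1)+\tfrac14\log\pi-\tfrac16 .
\]
By \eqref{main1}, the same limit is $\log A^{(0)}-\frac18\log6-\log G(\frac12)$. The value of $A^{(0)}$ now follows from
\begin{equation}\label{Ghalf}
\log G(\tfrac12)=\tfrac32\zeta'(-1)-\tfrac14\log\pi+\tfrac1{24}\log2 .
\end{equation}

\medskip\noindent\textbf{The coefficients at $r=\frac12$.}
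We now let $q$ vary. Let $\tau_{2n}$ and $\tau_{2n+1}$ be the determinants $D_n$ for $\nu=-\frac12$ and $\nu=\frac12$. Let $v_{2n}$ and $v_{2n+1}$ be the sums of the zeros of the corresponding polynomials $\pi_n^-$ and $\pi_n^+$. For $a=1$, Heine's formula reads
\[
D_n=\sum_{0\le k_1<\dots<k_n}\prod_i(k_i+q)^{-2n-\nu}\prod_{i<j}(k_i-k_j)^2,
\]
so $-\partial_q\log\tau_j=(j-\frac12)v_j$. Put $u_j=\tau_{j+2}\tau_{j-1}/(\tau_{j+1}\tau_j)$. Orthogonality gives
\[
\pi_n^-=\pi_n^++u_{2n}\pi_{n-1}^+,\qquad x\pi_n^+=\pi_{n+1}^-+u_{2n+1}\pi_n^- ,
\]
whence $v_{j+1}-v_j=u_j$. We arrive at an equation of Volterra lattice type:
\begin{equation}\label{Volt}
-\partial_q\log u_j=(j+\tfrac32)u_{j+1}+u_j-(j-\tfrac32)u_{j-1}.
\end{equation}

In this step let $t=2q-1$ and $y=j+t$. Each $u_j$ is a quotient of two norms with $\nu^2=\frac14$, taken at $2N=y-\frac12$ and $2N=y-\frac32$. The factors $\Gamma(q)$ cancel in the quotient. By \eqref{hS} and Proposition \ref{parity},
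\[
u_j\sim U(y,t)=\frac1y\exp\sum_{k\ge1}\frac{W_k(t)}{y^k},
\]
where each $W_k$ is a polynomial in the numbers $\zeta(-l,q)=-B_{l+1}(q)/(l+1)$, $l\ge1$. These Bernoulli polynomials take equal values at $0$ and $1$. Thus $W_k$ is a polynomial in $t$ with
\begin{equation}\label{per}
W_k(1)=W_k(-1).
\end{equation}
The expansion is locally uniform in $q$, so we may insert it in the integrated form of \eqref{Volt}. This gives the identity of formal series
\[
-2(\partial_t+\partial_y)\log U=(y-t+\tfrac32)U(y+1,t)+U(y,t)-(y-t-\tfrac32)U(y-1,t).
\]
Its coefficients state that $W_1'=0$ and, for $k\ge1$,
\[
W_{k+1}'=(2k-1)W_k+\text{a polynomial in }t,W_1,\dots,W_{k-1}.
\]
Condition \eqref{per} for $W_{k+1}$ therefore fixes the constant of integration in $W_k$, and all the $W_k$ are determined. We find
\begin{gather*}
W_1=0,\quad W_2=\tfrac13-\tfrac12t^2,\quad W_3=\tfrac12(t-t^3),\quad W_4=\tfrac1{24}+\tfrac14(t^2-t^4),\quad W_5=\tfrac7{24}t-\tfrac5{12}t^3+\tfrac18t^5,\\
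W_6=\tfrac{17}{648}+\tfrac{35}{72}t^2-\tfrac56t^4+\tfrac{11}{24}t^6,\qquad
W_7=\tfrac{29}{48}t-\tfrac{77}{48}t^3+\tfrac7{16}t^5+\tfrac9{16}t^7,\\
W_8=-\tfrac{6583}{25920}+\tfrac{539}{108}t^2-\tfrac{1001}{96}t^4+\tfrac{77}{16}t^6+\tfrac5{16}t^8 .
\end{gather*}

At $t=1$, the four determinants in $u_j$ are given by \eqref{main1} with $r^2=\frac14$ and $X=y\pm\frac32,\ y\pm\frac12$. Comparison yields a triangular system for the values $f_k=f_k(\frac12)$, with diagonal entries $4k(2k+1)$. It begins
\[
W_4(1)=12f_1-\tfrac{359}{960},\quad W_6(1)=40f_2+50f_1-\tfrac{853}{1344},\quad
W_8(1)=84f_3+350f_2+\tfrac{637}4f_1-\tfrac{103319}{92160}.
\]
Therefore
\begin{equation}\label{half}
f_1(\tfrac12)=\tfrac{133}{3840},\qquad f_2(\tfrac12)=-\tfrac{13931}{580608},\qquad f_3(\tfrac12)=\tfrac{407363}{9953280}.
\end{equation}

\medskip\noindent\textbf{The coefficients for all $r$.}
As in \cite{CS}, we use the Desnanot--Jacobi identity
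\[
H_n^{(r+1)}H_n^{(r-1)}-H_{n+1}^{(r-1)}H_{n-1}^{(r+1)}=\big(H_n^{(r)}\big)^2,\qquad r>0 .
\]
Divide by the right side and write the two terms on the left as $e^{\Lambda_+\pm\Lambda_-}$. Then $\Lambda_++\log(2\sinh\Lambda_-)=0$. By \eqref{main1}, $\Lambda_+=\log\frac X{6r}+O(X^{-2})$ and $\Lambda_-=\frac{3r}X+O(X^{-3})$. The coefficient of $X^{-2k}$ in the identity is
\begin{equation}\label{DJ}
f_k(r+1)-2f_k(r)+f_k(r-1)-\frac{2k}{3r}\big(f_k(r+1)-f_k(r-1)\big)=R_k(r),
\end{equation}
where $R_k$ depends only on $f_1,\dots,f_{k-1}$. The left side maps $r^{2j}$ to $2j(2j-1-\frac{4k}3)r^{2j-2}$ plus lower terms. This leading coefficient is nonzero for $j\ge1$, because $3(2j-1)$ is odd. Hence \eqref{DJ} and the value $f_k(\frac12)$ determine the even polynomial $f_k$. Successively,
\begin{gather*}
R_1=\tfrac38-\tfrac34r^2,\qquad R_2=-\tfrac{311}{1800}+\tfrac{197}{200}r^2-\tfrac{99}{200}r^4,\\
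R_3=\tfrac{142627}{126000}-\tfrac{73}{28}r^2+\tfrac{16533}{7000}r^4-\tfrac{1539}{3500}r^6 .
\end{gather*}
Solving \eqref{DJ} with \eqref{half} gives \eqref{fk}. \qed

\section{Proof of Theorem \ref{thm2}}

By Propositions \ref{upto} and \ref{nudep}, it suffices to prove \eqref{Canu} for $\nu=-\frac12$. Then $N=n+\frac14$.

\medskip\noindent\textbf{The case $a=2$.}
The moments are $\zeta(2j+2)$. Their generating function is Lambert's continued fraction
\[
\sum_{j\ge0}\zeta(2j+2)x^{2j}=\frac{1-\pi x\cot\pi x}{2x^2}=\frac{\pi^2/2}{3\,-}\ \frac{\pi^2x^2}{5\,-}\ \frac{\pi^2x^2}{7\,-}\cdots .
\]
It gives $h_j=\pi^{4j+2}/\big(2\,(4j+1)!!\,(4j+3)!!\big)$, and so $D_n=2^{-n}(\pi/2)^{2n^2+n}G(\frac32)/G(2N+1)$. Stirling's formula for $G$ yields $C(2,-\frac12)=\frac12\zeta'(-1)+\frac14\log\pi$. By \eqref{Ghalf}, this is \eqref{Canu} for $a=2$.

\medskip\noindent\textbf{The integrand in \eqref{da}.}
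On the negative axis put
\[
g=\gamma^2=\sqrt{\frac s{1+s}},\qquad p=\vartheta\psi,\qquad \lambda=t\frac d{dt}L(-t),\qquad
Q_0=\frac1{16(1+s)^2}-p\,\tr(\Theta\,\vartheta\Delta).
\]
By \eqref{MB}, $\lambda=O(t)$ at $0$ and $\lambda=-\frac12+O(t^{-\beta/2})$ at infinity. We claim that, for all $s>0$ and locally uniformly in $a>1$,
\begin{equation}\label{Qas}
Q=(Np+\lambda)^2+Q_0+O\big(N^{1-a'}\min(s,s^{-1})\big).
\end{equation}
For $s<2$ we have $\lambda=O(N^{-a}s)$, so there $\lambda$ may be inserted or omitted freely. For $s>\varepsilon$, the matrix $\mathcal A$ is conjugate to
\[
\sigma_3\vartheta(N\psi+L^*)+\sigma_1\vartheta\log\gamma+P^{-1}S^{-1}(\vartheta S)P,
\]
and \eqref{Qas} follows from \eqref{Theta} and \eqref{Sder2}.

For $s<\varepsilon$, $\mathcal A$ is conjugate to $(\vartheta B)B^{-1}+S^{-1}\vartheta S$. By \eqref{Bes},
\[
(\vartheta B)B^{-1}=-Np\,\Theta+\sigma_3\,\vartheta\log\frac\gamma{\sqrt\psi}-\frac{\nu^2p\gamma^2}{N\psi^2}\mat0100 ,
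\]
and all three terms are analytic at $0$. Hence $Q=N^2p^2+\widetilde Q_0+O(N^{1-a'}s)$, with $\widetilde Q_0$ independent of $n$. Now $Q$ does not depend on $\varepsilon$, and $\varepsilon$ can be taken arbitrarily small. So $Q-N^2p^2\to Q_0$ at each $s>0$. Thus $\widetilde Q_0=Q_0$, which proves the claim.

\medskip\noindent\textbf{The terms without $\lambda$.}
We have $p+a\vartheta p=g$ and $\vartheta g=\frac12g(1-g^2)$. Both $p$ and $g$ increase from $0$ to $1$. Let $\varpi=\int_0^1p\,dg$. Multiply the first equation by $2\,dg$, and also by $(p+g)\,ds/s$, and integrate by parts. This gives
\[
\int_0^1p\,(2-a+3ag^2)\,dg=1,\qquad\int_0^\infty(g^2-p^2)\frac{ds}s=a\Big(\frac32-\varpi\Big).
\]
From \eqref{Delta} with $\nu=-\frac12$,
\[
\tr(\Theta\,\vartheta\Delta)\frac{ds}s=\Big(\frac a{16}-\frac{2-a+3ag^2}{48}\Big)dg .
\]
Consequently, as $\tau\to\infty$,
\begin{equation}\label{part1}
\int_0^\tau\Big(N^2p^2+Q_0-\frac1{16}\Big)\frac{dt}t=\Big(N^2-\frac1{16}\Big)\big(\log(M^a\tau)+a\varpi\big)-\frac{3a}2N^2-\frac1{24}+o(1).
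\end{equation}

\medskip\noindent\textbf{The terms with $\lambda$.}
Since $2N-\frac12=2n$, as $\tau\to\infty$ we have
\begin{equation}\label{part2}
\int_0^\tau(2Np\lambda+\lambda^2)\frac{dt}t=2nL(-\tau)+2N\int_0^\infty(p-1)\lambda\frac{dt}t+\int_0^\infty\lambda\Big(\lambda+\frac12\Big)\frac{dt}t+o(1).
\end{equation}
A beta integral shows that, for all $s>0$,
\[
1-p=\beta s^{-\beta}\int_0^s\Big(1-\sqrt{\frac v{1+v}}\Big)v^{\beta-1}dv=\frac{\pi\beta\kappa}{\sin\pi\beta}\,s^{-\beta}+O(s^{-(1+\beta)/2}).
\]
By \eqref{LM}, $\int_0^\infty\lambda\,t^{-w-1}dt=\pi\zeta(-aw)/\sin\pi w$ for $0<\Re w<1$. Taking $w=\beta$ gives
\[
2N\int_0^\infty(p-1)\lambda\frac{dt}t=\frac{\pi^2\beta}{6\sin^2\pi\beta}+O(N^{(1-a)/2}).
\]
By \eqref{MB}, $\lambda+\frac12$ is the inverse Mellin integral of the same function along $\Re w=-\beta/2$. Inserting this integral and putting $u=-aw$, we get
\[
\int_0^\infty\lambda\Big(\lambda+\frac12\Big)\frac{dt}t=-\frac{\pi\beta}{2i}\int_{\Re u=1/2}\frac{\zeta(u)\zeta(-u)}{\sin^2\pi\beta u}\,du .
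\]
By \eqref{Jdef}, the last two integrals in \eqref{part2} together contribute $-a\mathcal J'(a)+O(N^{(1-a)/2})$.

\medskip\noindent\textbf{Conclusion.}
Insert \eqref{Qas}--\eqref{part2} and \eqref{Linf} in \eqref{da}. The terms in $\log\tau$ cancel. As $n\to\infty$, locally uniformly in $a>1$,
\[
\partial_a\log D_n=-\Big(N^2-\frac1{16}\Big)(\log M+\varpi)+\frac32N^2-\frac na-n\log2\pi+\frac1{24a}+\mathcal J'(a)+o(1).
\]
Integrate from $2$ to $a$ and compare the coefficient of $N^2$ with that in Proposition \ref{upto}. Since $\varpi$ is continuous in $a$, this shows that $\log M+\varpi=\partial_a\log M^a$. Therefore
\[
\partial_a(\log D_n-\mathcal F_n)\longrightarrow\frac14\log2\pi+\frac1{24a}+\mathcal J'(a).
\]
Integration from $a=2$ gives \eqref{Canu}. \qed

\section{Discussion and comparison with known results}

For $r=1$, exponentiating \eqref{fk} reproduces all three coefficients in \eqref{Z1}. Formula \eqref{const} gives the observed ratio $A^{(1)}/A^{(0)}=e^{9/8}/\sqrt6$. For $r=0$ and $X=2n+1$, the correct series in \eqref{Z0} is
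\[
1+\frac1{24X^2}-\frac{559}{259200X^4}+\frac{7863377}{217728000X^6}+\cdots .
\]
The discrepancy appears to be a slip of normalization. If $f_2(0)$ and $f_3(0)$ are multiplied by $2^4$ and $2^6$ before exponentiating, the last two coefficients become $-12319/259200$ and $504407873/217728000$. These are the printed numbers, apart from three missing zeros.

We cannot account for the printed value $0.3514\ldots$ of $A^{(0)}$, but it conflicts with the data in \cite{Mo} itself. There one finds $H_{100}^{(0)}\approx4.9\times10^{-16684}$ and $H_{100}^{(1)}\approx4.3\times10^{-16871}$. Theorem \ref{thm1} gives $4.90\times10^{-16684}$ and $4.26\times10^{-16871}$. The printed constant would give $2.6\times10^{-16684}$ for the first of these.

Theorems \ref{thm1} and \ref{thm2} together prove \eqref{HZ} for all positive integers $a,b$. For the odd zeta values, with $N=n+\frac12$, we obtain
\[
\det\big(\zeta(2i+2j-1)\big)_{1\le i,j\le n}
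=\frac{2^{7/24}e^{2\zeta'(-1)}}{2^n(2\pi)^NN^{1/6}}\Big(\frac{\pi e^{3/2}}{4N}\Big)^{2N^2}\big(1+O(N^{-2})\big).
\]
Already for $n=2$ the main term is $0.1373$, while $\zeta(3)\zeta(7)-\zeta(5)^2=0.1369$ to four places.

\end{document}
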